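\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ap}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\spec}{sp}

\title{\textsc{Generic $3$-Hugeness\\and Small Cardinals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

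\begin{document}
\maketitle

\begin{abstract}
Kunen and Foreman collapsed huge and $2$-huge cardinals so that the embedding survives as a generic one and its critical sequence starts with consecutive alephs. We show that this is impossible for $3$-huge cardinals: $\kappa_3>\aleph_{\kappa_2}$ in every model to which a $3$-huge embedding lifts. Hence no rank-into-rank embedding lifts to a model in which its critical sequence converges to $\aleph_\omega$. We also prove in $\ZFC$ that no proper forcing adds a $3$-huge embedding with $\kappa_3=\kappa_2^+$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An elementary embedding $j$ with critical point $\kappa_0$ determines a critical sequence $\kappa_{n+1}=j(\kappa_n)$, and it is $n$-huge when its target model is closed under $\kappa_n$-sequences. If $j$ is allowed to exist only in a forcing extension, the $\kappa_n$ can be small. This is the case of greatest interest, since $j$ then yields strong reflection properties of the first few alephs. Foreman has proposed the existence of such embeddings as new axioms \cite{potent,handbook}.

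The classical way to obtain them is to collapse the critical sequence of a true large cardinal embedding and to lift the embedding generically. Kunen \cite{kunen} did this for a huge embedding, making $\kappa_0=\aleph_1$ and $\kappa_1=\aleph_2$. Foreman \cite{foreman82} did it for a $2$-huge embedding, making also $\kappa_2=\aleph_3$, and so proved the consistency of Chang's conjecture for triples. Eskew and Shioya \cite{easton} later simplified his construction. The next case has been open since Foreman's work (see \cite{handbook,easton}): \emph{can a $3$-huge embedding be lifted to a model in which $\kappa_0,\dots,\kappa_3$ are $\aleph_1,\dots,\aleph_4$?} A positive answer would give Chang's conjecture for quadruples,
\[
(\aleph_4,\aleph_3,\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_3,\aleph_2,\aleph_1,\aleph_0).
\]
It would also be the first step towards making $\aleph_\omega$ J\'onsson by collapsing a rank-into-rank embedding. Generic embeddings of that kind are studied in \cite{dimonte}.

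Audrito and Steila \cite{as} showed that the critical point of a generically $n$-huge embedding can always be made $\omega_1$, but they did not try to make the rest of the critical sequence small. Their main idea is to place filters on spaces of Mostowski collapse maps. The generators of an extender and the seeds $j\res a$ of a tower then become coordinates of a single ultrapower, which need not be well-founded. We use their systems of filters in Corollaries \ref{cor:stationary} and \ref{cor:proper}. Generators and seeds also appear in our main proof: we consider a family of inner models indexed by generators of $j$, and ask what a model in the family can compute from a seed.

In this paper we answer the question above in the negative. If an almost $3$-huge embedding of an inner model lifts to a generic embedding of $V$, then $\kappa_3>\aleph_{\kappa_2}$ (Theorem \ref{thm:main} and Corollary \ref{cor:lift}). Nothing is assumed about either of the two forcings involved, or about the size of $\kappa_0$. By Foreman's theorem no such bound holds for $2$-huge embeddings. For rank-into-rank embeddings it follows that $\sup_n\kappa_n$ remains a fixed point of the aleph function.

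Our second result does not mention inner models. If a proper forcing adds an almost $3$-huge embedding with $\kappa_3<\kappa_2^{+\omega}$, then it collapses a cardinal between $\kappa_2$ and $\kappa_3$ (Theorem \ref{thm:proper}). Generic $3$-hugeness along consecutive cardinals is therefore inconsistent for proper forcing. We do not decide Chang's conjecture for quadruples itself, nor whether $\aleph_\omega$ can be J\'onsson.

The closest earlier limitative results are those of Woodin and Eskew on mutually inconsistent generic large cardinals \cite{eskew15,eskew20}, which rest on density or saturation hypotheses. Three ideas below come from elsewhere. Our notion of a grounded embedding is in the spirit of Foreman's decisive ideals \cite{smoke}. The recovery of a seed from a partition into stationary sets goes back to Solovay \cite{solovay}. Finally, the proofs were suggested by the fact that the algebra generated by a rank-into-rank embedding has a critical point strictly between $\kappa_2$ and $\kappa_3$ \cite{dougherty,laver}, although we use no theorem about that algebra.

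The rest of this section fixes terminology. Section \ref{sec:shifts} isolates the fragment of a generic embedding that we need, and Section \ref{sec:limits} contains the proofs of the two theorems.

\subsection{Notation}

We follow \cite{jech}. We write $f[x]$ for the pointwise image of $x$ and $\otp(x)$ for the order type of a set of ordinals. The theory $\ZFC^-$ is $\ZFC$ without power set, formulated with collection and the well-ordering principle. If $W$ is an inner model of $\ZFC$, then $W_\theta$ is the set of its elements of rank less than $\theta$. Cardinals and the sets $H_\kappa$ are those of $V$ unless another model is named.

A \emph{generic embedding} is an elementary $j:V\to M$ defined in a forcing extension of $V$. We allow $M$ to be ill-founded, and we identify its well-founded part with a transitive class. We call $j$ \emph{almost $3$-huge} if $\kappa_0=\crit(j)$ and $\kappa_{n+1}=j(\kappa_n)$ for $n\le 2$ lie in the well-founded part, and $j\res\theta\in M$ for all $\theta<\kappa_3$. This is implied by the usual requirement that $M$ be transitive and closed under ${<}\kappa_3$-sequences. We say that $j$ \emph{lifts} an embedding $i$ of an inner model if $M$ is transitive and $j$ extends $i$.

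\subsection{Systems of filters}

For a transitive set $a$, let $O_a$ be the set of Mostowski collapse maps of the extensional subsets of $a$. A $\CCC$-system of filters is a fine, normal and compatible family $\ap{F_a: a\in\CCC}$ of filters on spaces of this kind. We need only the following consequence of the definition.

\begin{proposition}[{\cite[\S\S 2.2--2.3]{as}}]\label{prop:seed}
Let $\ap{F_a:a\in\CCC}$ be a $\CCC$-system of filters and let $a\in\CCC$ be transitive. Forcing with the positive sets of the system adds a generic embedding $j:V\to M$ such that $a$ is in the well-founded part of $M$, $(j\res a)^{-1}\in M$, and $(j\res a)^{-1}\in j(E)$ for all $E\in F_a$.
\end{proposition}

Identifying an extensional subset of $a$ with its collapse map, we can regard any normal fine ideal on $\PPP(a)$ as a special case. This applies in particular to the restriction of the non-stationary ideal to a stationary set.

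\section{Shifts}\label{sec:shifts}

\begin{definition}
Let $\kappa_0<\kappa_1<\kappa_2<\kappa_3$ be uncountable cardinals, the first three of them regular. A \emph{shift} along $\vec\kappa$ is an elementary embedding $j:H_{\kappa_2}\to N$, in some forcing extension of $V$, such that:
\begin{enumerate}
\item \emph{(Target)} $N$ is transitive, has height $\kappa_3$, and includes $H_{\kappa_3}$;
\item \emph{(Critical sequence)} $\crit(j)=\kappa_0$, $j(\kappa_0)=\kappa_1$ and $j(\kappa_1)=\kappa_2$;
\item \emph{(Seeds)} $j\res\theta\in N$ for all $\theta<\kappa_2$.
\end{enumerate}
\end{definition}

Given a shift, we always write $\theta^*=\sup j[\kappa_1]$. By elementarity $\kappa_1$ and $\kappa_2$ are regular in $N$. Since $j\res\kappa_1\in N$, it follows that
\[
\kappa_1<\theta^*<\kappa_2<j(\theta^*)<\kappa_3 .
\]
Also, $j(\theta)<\theta^*$ for all $\theta<\kappa_1$, and every cardinal of $N$ is a cardinal of $V$.

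\subsection{Shifts derived from embeddings and from systems of filters}

\begin{proposition}\label{prop:restrict}
If $j:V\to M$ is an almost $3$-huge generic embedding, then $j\res H_{\kappa_2}$ is a shift.
\end{proposition}
\begin{proof}
If $x\subseteq\theta<\kappa_3$, then $x=\{\xi<\theta: j(\xi)\in j(x)\}$ belongs to $M$. So $M$ contains every bounded subset of $\kappa_3$ from $V$. The critical point $\kappa_0$ is regular and uncountable. Hence $\kappa_1$ is regular in $M$, and therefore in $V$. The same argument shows in turn that $\kappa_2$ is regular and that $\kappa_3$ is a cardinal.

Let $N=j(H_{\kappa_2})$, which is $H_{\kappa_3}$ as computed in $M$. It is well-founded because its elements have rank below $\kappa_3$. It includes $H_{\kappa_3}$ because every element of $H_{\kappa_3}$ is coded by a bounded subset of $\kappa_3$. The remaining clauses are immediate.
\end{proof}

\begin{definition}
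Let $a$ be a transitive set including $\kappa_3$. A map $f\in O_a$ is a \emph{Chang map} for $\vec\kappa$ if $X=\dom(f)$ satisfies $X\cap\kappa_0\in\kappa_0$ and $\otp(X\cap\kappa_{n+1})=\kappa_n$ for $n\le2$.
\end{definition}

\begin{proposition}\label{prop:chang}
In the setting of Proposition \ref{prop:seed}, suppose that $F_a$ contains the set of Chang maps for $\vec\kappa$. Then $j$ is almost $3$-huge, and its critical sequence starts with $\vec\kappa$.
\end{proposition}
\begin{proof}
In $M$, the map $(j\res a)^{-1}$ is a Chang map for $j(\vec\kappa)$ with domain $j[a]$. So $j[\kappa_0]$ is a proper initial segment of $j(\kappa_0)$, and $j(\kappa_n)$ has the order type of $j[\kappa_{n+1}]$, namely $\kappa_{n+1}$. Finally, $j\res\kappa_3\in M$ because $j\res a\in M$.
\end{proof}

\subsection{Grounded shifts}

\begin{definition}
A shift $j$ is \emph{grounded} in an inner model $W$ of $\ZFC$ if $\kappa_0,\kappa_1,\kappa_2$ are inaccessible in $W$ and, for all $\theta<\kappa_2$,
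\[
j(W_\theta)=W_{j(\theta)}\qquad\text{and}\qquad j\res W_\theta\in W .
\]
\end{definition}

\begin{proposition}\label{prop:lift}
Let $i:W\to W'$ be an elementary embedding definable in $W$, with critical sequence $\ap{\kappa_n:n<\omega}$. Assume that $W_{\kappa_3}\subseteq W'$ and that $i\res\theta\in W'$ for all $\theta<\kappa_3$. If $j:V\to M$ lifts $i$, then $j\res H_{\kappa_2}$ is a shift grounded in $W$.
\end{proposition}
\begin{proof}
Every element of $W'$ belongs to some $i(W_\alpha)=j(W_\alpha)$, so $W'\subseteq M$. Thus $j$ is almost $3$-huge and Proposition \ref{prop:restrict} applies. Since $W$ and $W'$ agree below rank $\kappa_3$, the inaccessibility of $\kappa_0$ in $W$ passes to $\kappa_1$ and then to $\kappa_2$. For the same reason $j(W_\theta)=W'_{i(\theta)}=W_{j(\theta)}$ when $\theta<\kappa_2$. Lastly, $j\res W_\theta=i\res W_\theta\in W$.
\end{proof}

\begin{quote}
\begin{example}
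The assumptions on $i$ hold if $W'$ is closed under ${<}\kappa_3$-sequences in $W$, and so for every $3$-huge embedding of $W$. They also hold if $W_\lambda\subseteq W'$, where $\lambda=\sup_n\kappa_n$.
\end{example}
\end{quote}

\begin{proposition}\label{prop:groundsystem}
Let $\kappa_0,\kappa_1,\kappa_2$ be inaccessible in $W$ and let $a=W_{\kappa_3}$. In the setting of Proposition \ref{prop:seed}, suppose that $F_a$ contains the set $E$ of Chang maps for $\vec\kappa$ that belong to $W$ and have range $W_{\kappa_2}$. Then $j\res H_{\kappa_2}$ is a shift grounded in $W$.
\end{proposition}
\begin{proof}
It is a shift by Propositions \ref{prop:chang} and \ref{prop:restrict}. The map $(j\res a)^{-1}$ belongs to $j(E)$ and has range $a$, so $j(W_{\kappa_2})=W_{\kappa_3}$. Hence $j(W_\theta)=W_{j(\theta)}$ for $\theta<\kappa_2$. Fix such a $\theta$. Collapse maps do not increase rank, so $f\res W_\theta\in W_{\kappa_2}$ for all $f\in E$. By elementarity the restriction of $(j\res a)^{-1}$ to $j(W_\theta)$, which is $(j\res W_\theta)^{-1}$, belongs to $W_{\kappa_3}$.
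\end{proof}

\section{Limits on generic $3$-hugeness}\label{sec:limits}

Both theorems are proved by the same plan. We first show that a thin model $R$ is included in $j(R)$, because $j(R)$ contains a seed of $j$. Reflecting this inclusion and then applying $j$ once more, we obtain many thin models with a spurious cardinal between $\kappa_0$ and $\kappa_1$. We then show that so many such models cannot exist.

\subsection{The gap below $\kappa_3$}\label{ssec:gap}

Throughout this subsection $j:H_{\kappa_2}\to N$ is a shift grounded in $W$. We begin by observing that $W$ must cover small sets.

\begin{lemma}\label{lem:cover}
Every bounded $x\subseteq\kappa_2$ of size less than $\kappa_1$ is included in a set of ordinals $y\in W$ with $\otp(y)<\kappa_1$.
\end{lemma}
\begin{proof}
First let $x\subseteq\theta<\kappa_1$ have order type less than $\kappa_0$. Then $j(x)=j[x]\subseteq j[\theta]$. The set $j[\theta]$ belongs to $W_{\kappa_2}=j(W_{\kappa_1})$ and has order type $\theta<j(\kappa_0)$. By elementarity, $x$ is included in a set of ordinals $y\in W_{\kappa_1}$ with $\otp(y)<\kappa_0$.

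We have proved a statement of $H_{\kappa_2}$ about all bounded subsets of $\kappa_1$ of order type less than $\kappa_0$. Its image under $j$ says that, in $N$, every bounded subset of $\kappa_2$ of order type less than $\kappa_1$ is included in a set of ordinals $y\in W_{\kappa_2}$ with $\otp(y)<\kappa_1$. The lemma follows because $H_{\kappa_3}\subseteq N$.
\end{proof}

Since $\kappa_2$ is inaccessible in $W$, we can fix a bounded subset $b\in W$ of $\kappa_2$ that codes $W_{\theta^*+\omega}$. Then $W_{\theta^*+\omega}\in L_{\kappa_2}[b]$, and so $W_{j(\theta^*)+\omega}\in L_{\kappa_3}[j(b)]$. The set $W_{j(\theta^*)+\omega}$ contains both $b$ and $j\res W_{\theta^*}$. We therefore have
\begin{equation}\label{eq:b}
j(b)\in V,\qquad b\in L_{\kappa_3}[j(b)],\qquad j\res W_{\theta^*}\in L_{\kappa_3}[j(b)].
\end{equation}

\begin{definition}
A \emph{collapsing sequence} of length $\theta$ is a sequence $A=\ap{g_\zeta:\zeta<\theta}$ in which each $g_\zeta$ is a bijection from $\zeta$ onto an ordinal ${\le}\,\zeta$. Its \emph{spectrum} is $\spec(A)=\{\ran(g_\zeta):\zeta<\theta\}$, and its \emph{width} is $\otp(\spec(A))$. We identify $A$ with the set of triples $\ap{\zeta,\xi,g_\zeta(\xi)}$.

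An ordinal $\beta<\kappa_1$ \emph{survives} a collapsing sequence $A\in H_{\kappa_2}$ if $\beta$ is inaccessible in $W$ and is a cardinal in $L_{\kappa_2}[b,A]$.
\end{definition}

Survival is definable in $H_{\kappa_2}$ from the parameters $b$ and $W_{\kappa_1}$. Applying $j$ to the definition, we say that $\beta<\kappa_2$ \emph{survives $A\in N$ in $N$} if $\beta$ is inaccessible in $W$ and is a cardinal in $L_{\kappa_3}[j(b),A]$. The models $L_{\kappa_2}[b,A]$ satisfy $\ZFC^-$ because $\kappa_2$ is regular. By elementarity so do the models $L_{\kappa_3}[j(b),A]$.

\begin{quote}
\begin{example}\label{ex:true}
Choose each $g_\zeta$ to be a bijection from $\zeta$ onto $|\zeta|$. The spectrum of the resulting sequence of length $\theta$ is the set of cardinals below $\theta$. So its width is less than $\kappa_2$ whenever $\theta<\aleph_{\kappa_2}$.
\end{example}
\end{quote}

\begin{lemma}\label{lem:many}
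Let $A$ be a collapsing sequence of length $\theta^*$ and width less than $\kappa_1$, and let $\theta<\kappa_1$. Then unboundedly many $\alpha<\kappa_0$ survive some collapsing sequence $A'\in L_{\kappa_2}[b,A]$ of length $\theta$ and width less than $\kappa_0$.
\end{lemma}
\begin{proof}
Fix $\alpha_0<\kappa_0$. By elementarity it suffices to find $\alpha\in(\alpha_0,\kappa_1)$ and a collapsing sequence $A'\in L_{\kappa_3}[j(b),j(A)]$, of length $j(\theta)$ and width less than $\kappa_1$, such that $\alpha$ survives $A'$ in $N$. Take $\alpha=\kappa_0$ and $A'=A\res j(\theta)$. This makes sense because $j(\theta)<\theta^*$, and the width of $A'$ is at most that of $A$.

A triple $t$ of ordinals below $\theta^*$ belongs to $A$ if and only if $j(t)\in j(A)$. So by \eqref{eq:b} the sequences $A$ and $A'$ belong to $L_{\kappa_3}[j(b),j(A)]$. Moreover $j(b)$ and $A'$ are in $V$, so $L_{\kappa_3}[j(b),A']\subseteq V$. Hence $\kappa_0$ is a cardinal in that model. As $\kappa_0$ is inaccessible in $W$, it survives $A'$ in $N$.
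\end{proof}

The next lemma is the heart of the proof. Here the seed is used inside a model indexed by a generator $d<\kappa_1$, and such a model need not be in the range of $j$.

\begin{lemma}\label{lem:few}
Fewer than $\kappa_0$ ordinals $\beta\in(\kappa_0,\kappa_1)$ survive some collapsing sequence of length $\theta^*$ and width less than $\kappa_1$.
\end{lemma}
\begin{proof}
Suppose not. Choose a strictly increasing sequence $\ap{\beta_\xi:\xi<\kappa_0}$ of such ordinals, with witnesses $A_\xi$, and let $\mu=\sup_\xi\beta_\xi<\kappa_1$. Write
\[
j(\ap{(\beta_\xi,A_\xi):\xi<\kappa_0})=\ap{(\beta^*_d,A^*_d):d<\kappa_1}.
\]
The ordinals $\beta^*_d$ are above $\kappa_1$ and increase to $j(\mu)<\theta^*$. In particular $j(\mu)$ has cofinality $\kappa_1$ in $N$.

The set $C=\bigcup_{\xi<\kappa_0}\spec(A_\xi)$ has order type less than $\kappa_1$ and belongs to $N$. So there is $\gamma<j(\mu)$ such that $C\cap j(\mu)\subseteq\gamma$. Fix $d<\kappa_1$ with $\beta^*_d>\gamma$, and put
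\[
\theta=\beta^*_d,\qquad P=L_{\kappa_3}[j(b),A^*_d].
\]
By elementarity $\theta$ is inaccessible in $W$ and is a cardinal in $P$. We shall collapse $\theta$ inside $P$.

Since $\theta<\theta^*$, each $A_\xi$ has a term with index $\theta$, which we call $h_\xi$. The range of $h_\xi$ is an element of $C$ below $j(\mu)$, so $h_\xi$ is an injection from $\theta$ into $\gamma$. Let $h^*$ be the $d$-th entry of $j(\ap{h_\xi:\xi<\kappa_0})$. It is the term of $A^*_d$ with index $j(\theta)$, so $h^*\in P$.

As $\theta$ is inaccessible in $W$, there are $\nu<\theta$ and an enumeration $\ap{y_\iota:\iota<\nu}\in W_\theta$ of all the sets $y\in W$ with $y\subseteq\gamma$ and $\otp(y)<\kappa_1$. For $\iota<\nu$ let
\[
Z_\iota=\{\zeta<\theta: h^*(j(\zeta))\in j(y_\iota)\}.
\]
By \eqref{eq:b} we have $j\res W_\theta\in P$, so the sequence $\ap{Z_\iota:\iota<\nu}$ belongs to $P$. It has the following two properties.
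\begin{enumerate}
\item \emph{The sets $Z_\iota$ cover $\theta$.} Let $\zeta<\theta$. The set $\{h_\xi(\zeta):\xi<\kappa_0\}$ is a subset of $\gamma$ of size at most $\kappa_0$. By Lemma \ref{lem:cover} it is included in some $y_\iota$. Applying $j$ to the statement that $h_\xi(\zeta)\in y_\iota$ for all $\xi<\kappa_0$, we get $\zeta\in Z_\iota$.
\item \emph{Each $Z_\iota$ has order type less than $\kappa_1$.} If $\zeta\in Z_\iota$, then by elementarity $h_\xi(\zeta)\in y_\iota$ for some $\xi<\kappa_0$. Thus $Z_\iota\subseteq\bigcup_{\xi<\kappa_0}h_\xi^{-1}[y_\iota]$. This union belongs to $V$. It has size less than $\kappa_1$ there, because the $h_\xi$ are injective.
\end{enumerate}
So $P$ contains an injection of $\theta$ into $\nu\times\kappa_1$. Both $\nu$ and $\kappa_1$ are less than $\theta$, which contradicts the fact that $\theta$ is a cardinal in $P$.
\end{proof}

\begin{theorem}\label{thm:main}
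If there is a grounded shift along $\vec\kappa$, then $\aleph_{\kappa_2}<\kappa_3$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:many} is a statement of $H_{\kappa_2}$ with parameters $\kappa_0$, $\kappa_1$, $\theta^*$, $b$ and $W_{\kappa_1}$. Its image under $j$ reads as follows.
\begin{quote}
Let $A\in N$ be a collapsing sequence of length $j(\theta^*)$ and width less than $\kappa_2$, and let $\theta<\kappa_2$. Then unboundedly many $\beta<\kappa_1$ survive in $N$ some collapsing sequence $A'\in L_{\kappa_3}[j(b),A]$ of length $\theta$ and width less than $\kappa_1$.
\end{quote}
Suppose that $\kappa_3\le\aleph_{\kappa_2}$. By Example \ref{ex:true} there is in $V$ a collapsing sequence $A$ of length $j(\theta^*)$ and width less than $\kappa_2$. It belongs to $H_{\kappa_3}$, hence to $N$. Apply the displayed statement to $A$ and $\theta=\theta^*$, and let $\beta$ and $A'$ be as in its conclusion.

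Since $j(b)$ and $A$ are in $V$, so is $A'$, and thus $A'\in H_{\kappa_2}$. By \eqref{eq:b} we have $L_{\kappa_2}[b,A']\subseteq L_{\kappa_3}[j(b),A']$, so $\beta$ is a cardinal in the smaller model. That is, $\beta$ survives $A'$ in $V$. There are unboundedly many such $\beta<\kappa_1$, contrary to Lemma \ref{lem:few}.
\end{proof}

\subsection{Consequences for lifted embeddings}

\begin{corollary}\label{cor:lift}
Let $i$ be an almost $3$-huge embedding of an inner model $W$, definable in $W$, with critical sequence $\ap{\kappa_n:n<\omega}$. If $i$ lifts to a generic embedding of $V$, then $\aleph_{\kappa_2}<\kappa_3$ in $V$. In particular $\kappa_3>\aleph_{\omega_3}$, and $\kappa_0,\dots,\kappa_3$ are not consecutive cardinals.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:lift} and Theorem \ref{thm:main}, and note that $\kappa_2\ge\omega_3$. If the four cardinals were consecutive, then $\kappa_2$ would be a successor cardinal, and so $\kappa_3=\kappa_2^+<\aleph_{\kappa_2}$.
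\end{proof}

\begin{corollary}\label{cor:rank}
Let $i:W\to W'$ be an elementary embedding definable in $W$ such that $W_\lambda\subseteq W'$, where $\lambda=\sup_n\kappa_n$. If $i$ lifts to a generic embedding $j:V\to M$, then $\lambda=\aleph_\lambda$ in $V$.\end{corollary}
\begin{proof}
We show by induction that $\aleph_{\kappa_n}<\kappa_{n+1}$ for all $n\ge2$. The case $n=2$ follows from Proposition \ref{prop:lift} and Theorem \ref{thm:main}. If the inequality holds for $n$, then $M$ satisfies $\aleph_{\kappa_{n+1}}<\kappa_{n+2}$. For $\theta<\lambda$ we have $j\res\theta\in W_\lambda\subseteq M$, so $M$ contains all bounded subsets of $\lambda$ from $V$. Hence the cardinals of $M$ below $\lambda$ are cardinals of $V$, and the inequality for $n+1$ holds in $V$ as well.
\end{proof}

One might try to avoid lifting, and only keep stationary the set on which a $3$-huge measure of the ground model concentrates. This fails too.

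\begin{corollary}\label{cor:stationary}
Let $\kappa_0<\kappa_1<\kappa_2<\kappa_3$ be inaccessible in an inner model $W$. Let $S$ be the set of domains of those Chang maps for $\vec\kappa$ in $O_{W_{\kappa_3}}$ that belong to $W$ and have range $W_{\kappa_2}$. If $\kappa_3\le\aleph_{\kappa_2}$ in $V$, then $S$ is non-stationary in $\PPP(W_{\kappa_3})$ in $V$.
\end{corollary}
\begin{proof}
Otherwise Proposition \ref{prop:groundsystem} applies to the non-stationary ideal restricted to $S$, and this contradicts Theorem \ref{thm:main}.
\end{proof}

\subsection{Embeddings added by proper forcing}

We now dispense with the inner model $W$. Its role is taken over by the preservation of stationary sets.

\begin{definition}
Let $R\subseteq Q$ be transitive models of $\ZFC^-$. We say that $R$ is \emph{correct} in $Q$ if, for every ordinal $\eta$ of uncountable cofinality in $R$:
\begin{enumerate}
\item $\eta$ has uncountable cofinality in $Q$;
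\item every set which in $R$ is a stationary subset of $\eta$ consisting of ordinals of countable cofinality is stationary in $Q$.
\end{enumerate}
A shift $j:H_{\kappa_2}\to N$ is \emph{correct} if $\kappa_3$ is regular and $H_{\kappa_3}$ is correct in $N$.
\end{definition}

\begin{quote}
\begin{example}\label{ex:proper}
Proper forcing preserves uncountable cofinality, and it preserves stationary sets of ordinals of countable cofinality. So if $\kappa_3$ is regular, every shift that exists in a proper forcing extension is correct.
\end{example}
\end{quote}

Correctness is a transitive relation. Moreover, if $R\subseteq Q\subseteq Q'$ and $R$ is correct in $Q'$, then $R$ is correct in $Q$. Thus, for a correct shift and $R\in H_{\kappa_2}$, it makes no difference whether we ask for $R$ to be correct in $H_{\kappa_2}$, in $H_{\kappa_3}$ or in $N$.

Fix a correct shift $j:H_{\kappa_2}\to N$ and a natural number $n$. Working in $H_{\kappa_2}$ or in $N$, for a regular uncountable cardinal $\nu$ we define a \emph{$\nu$-model} to be a transitive set $R\models\ZFC^-$ which contains $\nu$, has at most $n$ cardinals above $\nu$, and is correct in the model in which we are working.

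\begin{lemma}\label{lem:include}
If $R\in H_{\kappa_2}$ is a $\kappa_1$-model, then $R\subseteq j(R)$.
\end{lemma}
\begin{proof}
Let $\rho$ be the largest cardinal of $R$. It is either $\kappa_1$ or a successor cardinal of $R$, so it is regular in $R$. The usual splitting argument does not need the power set axiom. It gives in $R$ a partition $\ap{T_\xi:\xi<\rho}$ of the ordinals below $\rho$ of countable cofinality into stationary sets. In $N$, the ordinal $\rho$ has uncountable cofinality and every $T_\xi$ is stationary. Let $\ap{T^*_\xi:\xi<j(\rho)}$ be the image of the partition under $j$, and let $\eta=\sup j[\rho]$.

The map $e(\zeta)=\sup j[\zeta]$, defined on the limit ordinals $\zeta<\rho$, belongs to $N$. It is increasing and continuous, and its range $D$ is a club in $\eta$. Suppose that $e(\zeta)$ has countable cofinality in $N$. Then so does $\zeta$. By correctness $\zeta$ has countable cofinality in $V$, and therefore $e(\zeta)=j(\zeta)$. It follows that $T^*_{j(\xi)}\cap D=e[T_\xi]$ for $\xi<\rho$, and that $T^*_\xi\cap D=\emptyset$ for $\xi\notin j[\rho]$. Hence in $N$
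\[
j[\rho]=\{\xi<j(\rho): T^*_\xi\cap\eta\text{ is stationary in }\eta\}.
\]
By elementarity $j(R)$ is correct in $N$, so the right-hand side defines the same set in $j(R)$. Thus $j[\rho]$ belongs to $j(R)$, and so does its increasing enumeration $j\res\rho$.

Every element of $R$ is coded by some $x\subseteq\rho$ in $R$. We have $x=\{\xi<\rho:j(\xi)\in j(x)\}\in j(R)$, and $j(R)$ can decode $x$.
\end{proof}

\begin{lemma}\label{lem:manyproper}
Let $R\in R^+$ be $\kappa_1$-models in $H_{\kappa_2}$ with $\theta^*\in R$, and let $\theta<\kappa_1$. Then unboundedly many $\alpha<\kappa_0$ are cardinals in some $\kappa_0$-model $R'\in R^+$ of size less than $\kappa_1$ with $\theta\in R'$.
\end{lemma}
\begin{proof}
Fix $\alpha_0<\kappa_0$. By elementarity it suffices to find $\alpha\in(\alpha_0,\kappa_1)$ and $R'\in j(R^+)$ such that, in $N$, the set $R'$ is a $\kappa_1$-model of size less than $\kappa_2$ that contains $j(\theta)$ and in which $\alpha$ is a cardinal. Take $\alpha=\kappa_0$ and $R'=R$. We have $R\in j(R^+)$ by Lemma \ref{lem:include}, and $R$ is correct in $N$. Also $j(\theta)<\theta^*\in R$, and $\kappa_0$ is a cardinal in $R$ because $R\subseteq V$.
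\end{proof}

\begin{theorem}\label{thm:proper}
Let $j:H_{\kappa_2}\to N$ be a correct shift with $\kappa_3<\kappa_2^{+\omega}$. Then some cardinal strictly between $\kappa_2$ and $\kappa_3$ is not a cardinal in $N$. In particular $\kappa_3\ne\kappa_2^+$.
\end{theorem}
\begin{proof}
Let $n$ be the number of cardinals in $(\kappa_2,\kappa_3)$, and suppose that all of them are cardinals in $N$. Then $N$ has exactly $n$ cardinals above $\kappa_2$. By elementarity $V$ has exactly $n$ cardinals in $(\kappa_1,\kappa_2)$. Let $\theta<\kappa_2$ be above all of these and above $\theta^*$. We use the two preceding lemmas with this value of $n$.

Since $\kappa_3$ is regular, there are transitive elementary submodels $R\in R^+$ of $H_{\kappa_3}$, of size less than $\kappa_3$, with $j(\theta^*)\in R$. They belong to $N$. By elementarity they are correct in $H_{\kappa_3}$ and have at most $n$ cardinals above $\kappa_2$. So they are $\kappa_2$-models in $N$.

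Now apply $j$ to Lemma \ref{lem:manyproper}. We find that unboundedly many $\beta<\kappa_1$ are cardinals in some $R'\in R^+$ which, in $N$, is a $\kappa_1$-model of size less than $\kappa_2$ with $\theta\in R'$. Choose such $\beta$ and $R'$ so that $\beta>\kappa_0$ and $j(\beta)$ is none of the $n$ cardinals in $(\kappa_1,\kappa_2)$.

Since $R'\in R^+$, it belongs to $V$. It has size less than $\kappa_2$ in $V$, because $H_{\kappa_3}\subseteq N$. So $R'$ is a $\kappa_1$-model in $H_{\kappa_2}$, and $R'\subseteq j(R')$ by Lemma \ref{lem:include}. The ordinal $j(\beta)$ is a cardinal in $j(R')$ and satisfies $\kappa_1<j(\beta)<\theta^*<\theta$. Hence it is a cardinal in $R'$. The $n$ true cardinals in $(\kappa_1,\kappa_2)$ are cardinals in $R'$ too. So $R'$ has at least $n+1$ cardinals above $\kappa_1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:proper}
No proper forcing adds an almost $3$-huge generic embedding with $\kappa_3=\kappa_2^+$. In particular, for no cardinal $\kappa$ is there a proper system of filters concentrating on the Chang maps for $\ap{\kappa,\kappa^+,\kappa^{++},\kappa^{+3}}$.
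\end{corollary}
\begin{proof}
Combine Propositions \ref{prop:restrict} and \ref{prop:chang}, Example \ref{ex:proper} and Theorem \ref{thm:proper}. Here a system is called proper if forcing with its positive sets is proper.
\end{proof}

\section{Conclusions and open problems}

The theorems of Kunen and Foreman have no analogue for $3$-huge cardinals, and for proper forcing the corresponding generic large cardinal axiom is false. The questions below follow the order of Section \ref{sec:limits}.

\begin{question}
Is the bound in Theorem \ref{thm:main} optimal? For instance, can a $3$-huge embedding lift to a model in which $\kappa_3<\aleph_{\kappa_3}$?
\end{question}

\begin{question}
Is Chang's conjecture for quadruples consistent?
\end{question}

By Corollary \ref{cor:stationary}, the witnesses would have to come from somewhere other than a $3$-huge measure of an inner model.

\begin{question}
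Can a proper forcing add an almost $3$-huge embedding with $\kappa_3<\aleph_\omega$?
\end{question}

Theorem \ref{thm:proper} shows that the gap between $\kappa_2$ and $\kappa_3$ would have to contain more cardinals than the gap between $\kappa_1$ and $\kappa_2$. We do not know how to reproduce Lemma \ref{lem:few} in this setting, since the proof of Lemma \ref{lem:include} recovers the seed only in models that lie in the range of $j$.

\begin{question}
Does Corollary \ref{cor:proper} have an analogue for critical point $\omega_1$, assuming only that the forcing preserves stationary subsets of $\omega_2$, $\omega_3$ and $\omega_4$?
\end{question}

\end{document}
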